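\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\textbf{A short existence proof and a sharp tilt bound}\\
\textbf{for free boundary space-like graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maniscalco proved that the Lorentzian mean curvature equation on a bounded
convex domain $\Omega\subset\R^m$, with bounded zero-mean right-hand side $\rho$
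and homogeneous capillary condition, has a uniformly space-like weak solution
$u\in W^{2,2}(\Omega)$, unique up to constants. We give a short proof, based on
a two-point maximum principle and one integration by parts. It needs neither a
monotonicity formula nor an analysis of light segments. It also gives the sharp
bounds $|Du|/\sqrt{1-|Du|^2}\le\frac12\norm{\rho}_{L^\infty}\diam\Omega$ and
$\norm{D^2u}_{L^2}\le\norm{\rho}_{L^2}$.
\end{abstract}

\section{Introduction}

\subsection*{Main result}

Let $\Omega\subset\R^m$ be a bounded convex domain with exterior unit normal
$n$. We consider the problem
\begin{equation}\label{eq:problem}
  -\div\Bigg(\frac{Du}{\sqrt{1-|Du|^2}}\Bigg)=\rho\quad\text{in }\Omega,
  \qquad\qquad
  \frac{Du\cdot n}{\sqrt{1-|Du|^2}}=0\quad\text{on }\del\Omega.
\end{equation}
Following \cite{Man26a}, we call $u\in W^{1,\infty}(\Omega)$ a \emph{weak
solution} if $|Du|<1$ a.e., the \emph{tilt function}
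$w_u\doteq(1-|Du|^2)^{-1/2}$ belongs to $L^1(\Omega)$, and
\begin{equation}\label{eq:weak}
  \int_\Omega w_u\,Du\cdot D\eta\,dx=\int_\Omega\rho\,\eta\,dx
  \qquad\text{for every }\eta\in C^1(\overline\Omega).
\end{equation}
A weak solution can exist only if $\rho$ has zero mean.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^m$ be a bounded convex domain of diameter $d$, and let
$\rho\in L^\infty(\Omega)$ have zero mean and satisfy $|\rho|\le\Lambda$. Then
\eqref{eq:problem} has a weak solution
$u\in W^{2,2}(\Omega)\cap C(\overline\Omega)$, every weak solution differs from
$u$ by a constant, and
\begin{equation}\label{eq:bounds}
  w_u\le\sqrt{1+\frac{\Lambda^2d^2}{4}}\quad\text{a.e. in }\Omega,
  \qquad\qquad
  \norm{D^2u}_{L^2(\Omega)}\le\norm{\rho}_{L^2(\Omega)}.
\end{equation}
\end{thm}

This is Maniscalco's theorem \cite[Theorem 1.1]{Man26a}, with \eqref{eq:bounds}
in place of a non-explicit bound $w_u\le C(m,\Omega,\Lambda)$. Our purpose is to
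give a simpler proof. The estimates \eqref{eq:bounds} are a by-product, and both
are sharp (Remark~\ref{rmk:sharp}).

The theory of the corresponding Dirichlet problem goes back to Bartnik and Simon
\cite{BS82}; see \cite{BIMM24,DM26} for unbounded sources. Radial Neumann
problems were studied in \cite{BJM10}. The sequel \cite{Man26b} to \cite{Man26a}
obtains uniform space-likeness for non-homogeneous capillary data on a ball,
using its rotational symmetry. For general convex domains, the only earlier proof
we know is the one in \cite{Man26a}.

\subsection*{Physical and geometric meaning}

A solution of \eqref{eq:problem} describes a space-like graph in Minkowski space
that has mean curvature $-\rho$ and meets the cylinder $\R\times\del\Omega$
orthogonally. The graph is called \emph{uniformly space-like} when $w_u$ is
bounded. In Born--Infeld electrostatics \cite{BI34}, $u$ is the potential of the
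charge $\rho$ and $-w_uDu$ is the displacement field. Since
$w_u^2=1+|w_uDu|^2$, the first bound in \eqref{eq:bounds} is a linear estimate
for this field:
\begin{equation}\label{eq:flux}
  |w_uDu|\le\frac{\Lambda d}{2}.
\end{equation}

\subsection*{Light segments and the earlier proof}

The proof in \cite{Man26a} starts from the maximizer of
\begin{equation}\label{eq:I}
  I_\rho(v)\doteq\int_\Omega\Big(\sqrt{1-|Dv|^2}+\rho v\Big)\,dx
\end{equation}
among $1$-Lipschitz functions of zero mean. The anti-peeling theorem of
\cite{BS82} and a comparison with singular barriers show that the maximizer has
no interior \emph{light segments}, that is, segments along which it has slope
one. Smooth approximate solutions are built from a Bernstein-type estimate and a
Leray--Schauder argument. That estimate depends on the $C^1$ norm of the source,
so the uniform bounds come from a further tool, a boundary version of the
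Bartnik--Simon monotonicity formula. We use none of these steps.

\subsection*{Sketch of the proof and its sources}

We modify the field $p/\sqrt{1-|p|^2}$ where its length exceeds $\Lambda d/2$,
so as to obtain a uniformly elliptic field $A(p)$. For smooth data, the modified
problem has a classical solution by the direct method and standard regularity
theory. We then look at a maximum point of
\[
  u(x)-u(y)-\phi(|x-y|).
\]
Convexity keeps $x$ and $y$ off the boundary. Hence $Du(x)=Du(y)$, the equation
has the same coefficients at the two points, and we can subtract it instead of
differentiating it. For a suitable $\phi$ this gives $|A(Du)|\le\Lambda d/2$,
\emph{however the modification was made}. So the modification is never active,
and \eqref{eq:flux} holds. An integration by parts bounds $D^2u$, and both bounds
survive the passage to non-smooth data.

The techniques are known. Two-point gradient estimates go back to Kruzhkov
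\cite{Kru67} and to Ishii and Lions \cite{IL90}. Lemma~\ref{lem:gradient} is an
elliptic version of the argument of Andrews and Clutterbuck \cite{AC09,AC13} for
quasilinear parabolic Neumann problems on convex domains. Le Balc'h \cite{LeB20}
used their argument for linear elliptic equations with bounded source. The
identity in Lemma~\ref{lem:hessian} is classical \cite[Section 3.1]{Gri85}.
Cianchi and Maz'ya \cite{CM11,CM18} proved Lipschitz and second-order estimates
for quasilinear Neumann problems on convex domains, but their constants depend on
a bound for the ellipticity ratio, which fails for \eqref{eq:problem}. Truncating
the operator is a common device, see for instance \cite{COOR13}. It also appears
in \cite{Man26a}, as do the auxiliary term $\eps u$ and the approximation by
strictly convex domains used below. Our contribution is the observation that the
two-point argument bounds the flux independently of the truncation, and that this
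is enough to prove the theorem.

From elliptic theory we only quote qualitative facts about uniformly elliptic
equations on smooth domains, of the same kind as those used in \cite{Man26a}.
They are stated in the Appendix. We do not treat non-homogeneous boundary data,
which are the subject of the separate no-light-segment result
\cite[Theorem 1.3]{Man26a}.

\section{The truncated variational problem}\label{sec:truncated}

\subsection{The setting}

Fix $M\ge0$ and let $\tau\doteq M/\sqrt{1+M^2}<1$. Choose a smooth
non-decreasing function $a:[0,\infty)\to[1,\infty)$ that equals $(1-t)^{-1/2}$
on $[0,\tau^2]$ and is constant on $[1,\infty)$. Set
\[
  A(p)\doteq a(|p|^2)\,p,\qquad h(s)\doteq a(s^2)\,s,
  \qquad\text{so that}\qquad |A(p)|=h(|p|)\ge|p|.
\]
The matrix $DA(p)=a(|p|^2)I+2a'(|p|^2)\,p\otimes p$ is symmetric, with
eigenvalue $h'(|p|)$ in the direction of $p$ and $a(|p|^2)$ on $p^\perp$. Thus
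\begin{equation}\label{eq:elliptic}
  I\le DA(p)\le C_aI\qquad\text{for every }p\in\R^m,
\end{equation}
with a constant $C_a$ that will not enter our estimates. The function $h$ is a
smooth bijection of $[0,\infty)$ with $h'\ge1$ and $h(\tau)=M$. Therefore
\begin{equation}\label{eq:inactive}
  |A(p)|\le M\qquad\Longrightarrow\qquad
  |p|\le\tau\quad\text{and}\quad A(p)=\frac{p}{\sqrt{1-|p|^2}}.
\end{equation}

Given a smooth bounded domain $U\subset\R^m$, a function
$f\in C^\infty(\overline U)$ with $|f|\le\Lambda$, and $\eps>0$, we consider
\begin{equation}\label{eq:truncated}
  \div A(Du)=\eps u-f\quad\text{in }U,
  \qquad\qquad Du\cdot n=0\quad\text{on }\del U.
\end{equation}

\subsection{Existence of classical solutions}

\begin{lem}\label{lem:classical}
Problem \eqref{eq:truncated} has a solution
$u\in C^2(\overline U)\cap C^\infty(U)$.
\end{lem}

\begin{proof}
The function $F(p)\doteq\frac12\int_0^{|p|^2}a(t)\,dt$ has gradient $A$. By
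\eqref{eq:elliptic}, the functional
$v\mapsto\int_U\big(F(Dv)+\frac\eps2v^2-fv\big)\,dx$ is convex, continuous and
coercive on $W^{1,2}(U)$. It has a minimizer $u$, which satisfies
\begin{equation}\label{eq:truncated_weak}
  \int_UA(Du)\cdot D\eta\,dx=\int_U(f-\eps u)\,\eta\,dx
  \qquad\text{for every }\eta\in W^{1,2}(U).
\end{equation}
For $\eta=(u-\Lambda/\eps)_+$ the left-hand side is non-negative and the
right-hand side is at most $-\eps\int_U\eta^2\,dx$. Hence $u\le\Lambda/\eps$, and
likewise $u\ge-\Lambda/\eps$. By standard regularity theory, recalled in
Lemma~\ref{lem:regularity}, a bounded solution of \eqref{eq:truncated_weak}
belongs to $C^2(\overline U)\cap C^\infty(U)$ and solves \eqref{eq:truncated}.
\end{proof}

\section{Gradient and Hessian estimates}

In this section $u\in C^2(\overline U)\cap C^\infty(U)$ solves
\eqref{eq:truncated}, and $U$ is smooth, bounded and strictly convex, so that
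\begin{equation}\label{eq:strict}
  (x-y)\cdot n(x)>0\qquad
  \text{for every }x\in\del U\text{ and }y\in\overline U\setminus\{x\}.
\end{equation}

\subsection{The two-point estimate}

\begin{lem}\label{lem:gradient}
We have $|A(Du)|\le\frac12\Lambda\diam U$ in $U$.
\end{lem}

\begin{proof}
Fix $K>\frac12\Lambda\diam U$ and define, for $0\le r\le\diam U$,
\[
  \phi(r)\doteq\int_0^rh^{-1}\Big(K-\frac{\Lambda t}{2}\Big)\,dt,
  \qquad\text{so that}\qquad
  \phi'>0,\quad h'(\phi')\,\phi''=-\frac\Lambda2.
\]
We claim that
\[
  Z(x,y)\doteq u(x)-u(y)-\phi(|x-y|)\le0
  \qquad\text{on }\overline U\times\overline U.
\]
The claim gives $|Du|\le\phi'(0)=h^{-1}(K)$, that is $|A(Du)|\le K$, and the
lemma follows by letting $K$ decrease to $\frac12\Lambda\diam U$.

Suppose that $Z$ has a positive maximum at $(x,y)$. Then $u(x)>u(y)$, and in
particular $x\ne y$. Let $r\doteq|x-y|$ and $s\doteq\phi'(r)>0$, and choose an
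orthonormal basis $e_1,\dots,e_m$ with $e_1=(x-y)/r$. At $(x,y)$ we have
\[
  D_xZ=Du(x)-se_1,\qquad D_yZ=-Du(y)+se_1.
\]

\emph{Step 1: both points are interior.} If $x\in\del U$, the boundary condition
and \eqref{eq:strict} give $D_xZ\cdot n(x)=-s\,e_1\cdot n(x)<0$. Moving $x$
inwards would then increase $Z$, which is impossible. In the same way,
$y\in\del U$ would give $D_yZ\cdot n(y)=s\,e_1\cdot n(y)<0$. Hence $x,y\in U$ and
\[
  Du(x)=Du(y)=se_1.
\]

\emph{Step 2: subtracting the equation at the two points.} The functions
$t\mapsto Z(x+te_1,y-te_1)$ and $t\mapsto Z(x+te_i,y+te_i)$, $i\ge2$, have a
maximum at $t=0$. The distance between the two points is $r+2t$ in the first
case and $r$ in the second. Taking second derivatives, we get
\[
  u_{11}(x)-u_{11}(y)\le4\phi''(r),\qquad
  u_{ii}(x)-u_{ii}(y)\le0\quad\text{for }i\ge2.
\]
At both points $DA(Du)$ is the diagonal matrix with entries
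$h'(s),a(s^2),\dots,a(s^2)$. Therefore
$H\doteq\div A(Du)=\tr\big(DA(Du)\,D^2u\big)$ satisfies
\[
  H(x)-H(y)\le4h'(s)\,\phi''(r)=-2\Lambda.
\]
On the other hand, \eqref{eq:truncated} gives
\[
  H(x)-H(y)=\eps\big(u(x)-u(y)\big)-f(x)+f(y)>-2\Lambda.
\]
This contradiction proves the claim.
\end{proof}

\subsection{The Hessian estimate}

\begin{lem}\label{lem:hessian}
We have $\norm{D^2u}_{L^2(U)}\le\norm{f-\eps u}_{L^2(U)}$.
\end{lem}

\begin{proof}
The field $X\doteq A(Du)\in C^1(\overline U)\cap C^\infty(U)$ satisfies
\[
  (\div X)^2-\tr\big((DX)^2\big)=\div\big((\div X)X-D_XX\big)\qquad\text{in }U.
\]
On $\del U$ we have $X\cdot n=0$. Differentiating this relation along the tangent
vector $X$ gives $-D_XX\cdot n=X\cdot D_Xn$, which is non-negative because $U$ is
convex. By the divergence theorem,
\[
  \int_U\tr\big((DX)^2\big)\,dx\le\int_U(\div X)^2\,dx=\int_U(f-\eps u)^2\,dx.
\]
Now $DX=DA(Du)\,D^2u$. At a given point, choose an orthonormal basis in which
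$DA(Du)$ is diagonal. Its eigenvalues satisfy $\lambda_i\ge1$ by
\eqref{eq:elliptic}, so
\[
  \tr\big((DX)^2\big)=\sum_{i,j}\lambda_i\lambda_j\,u_{ij}^2\ge|D^2u|^2.
  \qedhere
\]
\end{proof}

\section{The existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the field of Section~\ref{sec:truncated} with $M\doteq\Lambda d/2$.
Since $\Omega$ is convex, every function in $W^{1,\infty}(\Omega)$ is the
restriction of a Lipschitz function on $\R^m$.

\smallskip\noindent
\emph{Step 0: smooth domains and sources.} Assume $0\in\Omega$ and extend $\rho$
by zero. Let $\delta\doteq\dist(\cdot,\Omega)$, a convex $1$-Lipschitz function.
For $\eps\in(0,1)$, let $\zeta_\eps$ be a standard mollifier supported in
$B_\eps(0)$ and set
\[
  \rho_\eps\doteq\rho*\zeta_\eps,\qquad
  G_\eps(x)\doteq(\delta*\zeta_\eps)(x)+\frac{\eps|x|^2}{(d+1)^2},\qquad
  \Omega_\eps\doteq\{G_\eps<4\eps\}.
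\]
From $|\delta*\zeta_\eps-\delta|\le\eps$ we get
\[
  \{\delta\le\eps\}\subset\Omega_\eps\subset\{\delta<5\eps\}.
\]
Hence $\diam\Omega_\eps\le d+10\eps$, and $|\Omega_\eps\setminus\Omega|\to0$ as
$\eps\to0$. The function $G_\eps$ is smooth, $D^2G_\eps>0$ and
$\min G_\eps<4\eps$, so $\Omega_\eps$ is smooth and strictly convex. The function
$\rho_\eps$ is supported in $\Omega_\eps$, has zero integral, satisfies
$|\rho_\eps|\le\Lambda$, and converges to $\rho$ in $L^2(\R^m)$.

Let $u_\eps$ be the solution of \eqref{eq:truncated} with $U=\Omega_\eps$ and
$f=\rho_\eps$ given by Lemma~\ref{lem:classical}.

\smallskip\noindent
\emph{Step 1: compactness.} By Lemma~\ref{lem:gradient},
\begin{equation}\label{eq:uniform}
  |Du_\eps|\le|A(Du_\eps)|\le M+5\Lambda\eps\qquad\text{in }\Omega_\eps.
\end{equation}
Taking $\eta=1$ in \eqref{eq:truncated_weak} shows that $u_\eps$ has zero mean on
$\Omega_\eps$, so $\norm{u_\eps}_{L^\infty(\Omega_\eps)}$ is bounded uniformly in
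$\eps$. Lemma~\ref{lem:hessian} then gives
\[
  \norm{D^2u_\eps}_{L^2(\Omega)}
  \le\norm{\rho_\eps-\eps u_\eps}_{L^2(\Omega_\eps)}
  \longrightarrow\norm{\rho}_{L^2(\Omega)}.
\]
By the theorems of Ascoli--Arzel\`a and Rellich, there is
$u\in W^{2,2}(\Omega)\cap C(\overline\Omega)$ such that, along a sequence
$\eps\to0$, we have $u_\eps\to u$ uniformly on $\overline\Omega$ and weakly in
$W^{2,2}(\Omega)$, and $Du_\eps\to Du$ a.e. The second bound in \eqref{eq:bounds}
follows by lower semicontinuity. By \eqref{eq:uniform} we have $|A(Du)|\le M$
a.e., so \eqref{eq:inactive} yields
\[
  |Du|\le\tau,\qquad A(Du)=w_uDu,\qquad w_u\le\sqrt{1+M^2}
  \qquad\text{a.e. in }\Omega.
\]
This proves the first bound in \eqref{eq:bounds}.

\smallskip\noindent
\emph{Step 2: the limit is a weak solution.} For every Lipschitz function $\eta$
on $\R^m$,
\[
  \int_{\Omega_\eps}A(Du_\eps)\cdot D\eta\,dx
  =\int_{\Omega_\eps}(\rho_\eps-\eps u_\eps)\,\eta\,dx.
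\]
Both integrands are bounded uniformly in $\eps$, so the contribution of
$\Omega_\eps\setminus\Omega$ tends to zero. On $\Omega$ we have
$A(Du_\eps)\to w_uDu$ boundedly a.e., and $\rho_\eps-\eps u_\eps\to\rho$ in
$L^2$. In the limit we obtain \eqref{eq:weak}.

\smallskip\noindent
\emph{Step 3: uniqueness.} Let $v$ be any weak solution. Mollifying a Lipschitz
extension of $u-v$, we find smooth functions $\eta_k$ with
$D\eta_k\to Du-Dv$ boundedly a.e. in $\Omega$. Test \eqref{eq:weak} for $u$ and
for $v$ with $\eta_k$ and subtract. Since $w_u,w_v\in L^1(\Omega)$, dominated
convergence gives
\[
  \int_\Omega(w_uDu-w_vDv)\cdot(Du-Dv)\,dx=0.
\]
The map $p\mapsto p/\sqrt{1-|p|^2}$ is the gradient of the strictly convex
function $-\sqrt{1-|p|^2}$ on the open unit ball. The integrand is therefore
positive wherever $Du\ne Dv$. Hence $Du=Dv$ a.e., and $u-v$ is constant.
\end{proof}

\begin{rmk}\label{rmk:sharp}
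Both bounds in \eqref{eq:bounds} are sharp in every dimension. Take
$\Omega=(-l,l)\times(0,\sigma)^{m-1}$ and $\rho=\Lambda\operatorname{sgn}x_1$.
The solution depends only on $x_1$ and is determined by
$w_uu_1=\Lambda(l-|x_1|)$. Thus $\sup w_u=\sqrt{1+\Lambda^2l^2}$, while $d\to2l$
as $\sigma\to0$. Moreover $u_{11}=-w_u^{-3}\rho$, so
$\norm{D^2u}_{L^2}/\norm{\rho}_{L^2}\to1$ as $\Lambda\to0$.
\end{rmk}

\begin{rmk}
The variational description of $u$ in \cite{Man26a} follows at once. If $v$ is
$1$-Lipschitz, strict concavity gives
\[
  \sqrt{1-|Dv|^2}\le\sqrt{1-|Du|^2}-w_uDu\cdot(Dv-Du),
\]
with equality only where $Dv=Du$. By Step 2 we may take $\eta=v-u$ in
\eqref{eq:weak}, and we find $I_\rho(v)\le I_\rho(u)$, with equality only if
$v-u$ is constant. So $u$, normalized to have zero mean, is the unique maximizer
of \eqref{eq:I}. Being $\tau$-Lipschitz with $\tau<1$, it has no light segments
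in $\overline\Omega$.
\end{rmk}

\appendix
\section{Appendix}

\subsection{Regularity for uniformly elliptic Neumann problems}

For completeness, we derive the regularity used in Lemma~\ref{lem:classical} from
three published results. Here $U$ is a smooth bounded domain, $A$ is as in
Section~\ref{sec:truncated}, and $(b^{ij})$ is a symmetric, uniformly elliptic
matrix field on $U$. H\"older exponents lie in $(0,1)$.
\begin{enumerate}
\item[(a)] \cite[Theorem 2]{Lie88}. If $g\in L^\infty(U)$ and
$u\in W^{1,2}(U)\cap L^\infty(U)$ satisfy
$\int_UA(Du)\cdot D\eta\,dx=\int_Ug\eta\,dx$ for every $\eta\in W^{1,2}(U)$, then
$u\in C^{1,\beta}(\overline U)$ for some $\beta$. The structure conditions of
\cite{Lie88} hold by \eqref{eq:elliptic}.
\item[(b)] \cite[Theorem 9.19]{GT01}. If $u\in W^{2,2}_{\mathrm{loc}}(U)$ solves
$b^{ij}u_{ij}=g$ a.e., with $b^{ij},g\in C^{k,\beta}_{\mathrm{loc}}(U)$ and
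$k\ge0$, then $u\in C^{k+2,\beta}_{\mathrm{loc}}(U)$.
\item[(c)] \cite[Theorem 6.31]{GT01}. If $b^{ij},g\in C^{0,\beta}(\overline U)$
and $\varphi\in C^{1,\beta}(\del U)$, there is $z\in C^{2,\beta}(\overline U)$
with $b^{ij}z_{ij}=g$ in $U$ and $Dz\cdot n+z=\varphi$ on $\del U$.
\end{enumerate}

\begin{lem}\label{lem:regularity}
Let $f\in C^\infty(\overline U)$. If $u\in W^{1,2}(U)\cap L^\infty(U)$ satisfies
\eqref{eq:truncated_weak}, then $u\in C^2(\overline U)\cap C^\infty(U)$ and $u$
solves \eqref{eq:truncated}.
\end{lem}

\begin{proof}
For $m=1$ it suffices to integrate the equation and invert $A$, so let $m\ge2$.
By (a), $u\in C^{1,\beta}(\overline U)$. By \eqref{eq:elliptic} and the usual
difference quotient argument, $u\in W^{2,2}_{\mathrm{loc}}(U)$. Hence
$b^{ij}u_{ij}=\eps u-f$ a.e., where
$(b^{ij})\doteq DA(Du)\in C^{0,\beta}(\overline U)$, and repeated use of (b) gives
$u\in C^\infty(U)$. Integrating by parts in \eqref{eq:truncated_weak}, we find
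$A(Du)\cdot n=0$ on $\del U$, that is $Du\cdot n=0$.

Let $z$ be given by (c) with $g=\eps u-f$ and $\varphi=u|_{\del U}$. Then
$v\doteq z-u\in C^2(U)\cap C^1(\overline U)$ satisfies $b^{ij}v_{ij}=0$ in $U$
and $v=-Dv\cdot n$ on $\del U$. By the weak maximum principle, $v$ attains its
maximum at a boundary point. There $Dv\cdot n\ge0$, so $\max v\le0$. The same
holds for $-v$, and therefore $u=z\in C^{2,\beta}(\overline U)$.
\end{proof}

\end{document}
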